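\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\states}{\mathcal{V}_0}
\newcommand{\weak}{\mathcal{S}_{\mathrm{weak}}}
\newcommand{\SG}{\mathsf{S}}
\allowdisplaybreaks

\title[A short proof of weak-BV stability]{A short proof of weak-BV stability in the large for isothermal gas dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\emergencystretch 3em

\begin{abstract}
We give a short proof of Cheng's theorem that solutions of the $1$-d isothermal Euler system with large BV data are unique and stable among bounded entropic solutions with strong traces. An explicit identity gives the $a$-contraction of shocks of every size: the weight is the specific volume, and the shift is a generalized characteristic of the perturbed solution. One interaction inequality and a continuation argument then replace the front tracking scheme. The only stability result we quote is the existence of the $L^1$ semigroup of Colombo \& Risebro.
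\end{abstract}
\maketitle

\tableofcontents

\section{Introduction \& main results}

An isothermal gas on the line, with density $\rho$ and velocity $v$, obeys
\begin{equation}\label{eulerian}
\partial_t\rho+\partial_y(\rho v)=0,\qquad \partial_t(\rho v)+\partial_y(\rho v^2+\rho)=0 .
\end{equation}
In terms of the mass coordinate $x$ and the specific volume $\tau=1/\rho$, these equations become
\begin{equation}\label{isothermal}
\partial_tu+\partial_xf(u)=0,\qquad u=(\tau,v),\quad f(u)=(-v,1/\tau),\qquad (t,x)\in\R^+\times\R,
\end{equation}
with characteristic speeds $\lambda_i(u)=(-1)^i/\tau$, $i=1,2$. We impose one entropy inequality,
\begin{equation}\label{entropy}
\partial_t\eta(u)+\partial_xq(u)\le0,\qquad \eta(u)=\frac{v^2}{2}-\ln\tau,\quad q(u)=\frac v\tau .
\end{equation}
As usual in this theory, \eqref{isothermal} and \eqref{entropy} are tested against functions in $C^1_c([0,\infty)\times\R)$, with the initial terms $u^0$ and $\eta(u^0)$. Solutions take values in a rectangle
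\[
\states=[\tau_*,\tau^*]\times[-v^*,v^*],\qquad \tau_*>0,
\]
which is fixed but arbitrary. The only regularity asked of them is the following.

\begin{definition}\label{strongtrace}
A function $u\in L^\infty(\R^+\times\R)$ has the Strong Trace property if to each Lipschitz curve $x=h(t)$ there correspond $u_-,u_+\in L^\infty(\R^+)$ with
\[
\lim_{r\downarrow0}\int_0^T\sup_{0<y<r}|u(t,h(t)\pm y)-u_\pm(t)|\dd t=0\qquad\text{for all }T>0 .
\]
\end{definition}

Let $\weak$ be the class of $\states$-valued solutions of \eqref{isothermal}, \eqref{entropy} with this property. We prove the main theorem of Cheng \cite{Cheng} in the following quantitative form.

\begin{theorem}\label{main}
Let $u\in\weak$ have initial data $u^0\in BV(\R)$. There are $C,\ell>0$, depending only on $\states$ and $\TV(u^0)$, such that for every $\tilde u\in\weak$, every $R>0$ and almost every $t>0$,
\begin{equation}\label{estimate}
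\|\tilde u(t)-u(t)\|_{L^1(-R,R)}\le C\sqrt{R+t}\;\|\tilde u^0-u^0\|_{L^2(-R-\ell t,R+\ell t)} .
\end{equation}
Consequently, if $u_n\in\weak$ and $\|u_n^0-u^0\|_{L^2(\R)}\to0$, then $u_n\to u$ in $L^\infty([0,T];L^2([-R,R]))$ for all $T,R>0$, and no other element of $\weak$ has the initial data $u^0$.
\end{theorem}

Neither the total variation nor the perturbation has to be small. The hypothesis $u\in L^\infty(\R^+;BV(\R))$ of \cite{Cheng} is not needed.

The Eulerian statement of \cite{Cheng} follows as well. Let $\weak^E$ consist of the weak solutions $U=(\rho,\rho v)$ of \eqref{eulerian} with $(1/\rho,v)\in\states$ which have the Strong Trace property and satisfy the entropy inequality for the pair $(\frac12\rho v^2+\rho\ln\rho-\rho,\ \frac12\rho v^3+\rho v\ln\rho)$.

\begin{theorem}\label{maineulerian}
Let $U\in\weak^E\cap L^\infty(\R^+;BV(\R))$ and $U_n\in\weak^E$. If $\|U^0_n-U^0\|_{L^2(\R)}\to0$, then $U_n\to U$ in $L^\infty([0,T];L^2([-R,R]))$ for all $T,R>0$. Thus $U^0$ determines $U$ within $\weak^E$.
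\end{theorem}

Global solutions of \eqref{isothermal} with large BV data were constructed by Nishida \cite{Nishida}. Colombo \& Risebro \cite{CR} showed that such data generate a semigroup which is Lipschitz in $L^1$. These results do not apply to perturbations of unbounded variation. For those one uses the relative entropy method of Dafermos \cite{Dafermos} and DiPerna \cite{DiPerna}, which extends to shocks once a shift and a weight $a$ are introduced \cite{Leger,LV,KV}. Chen, Krupa, \& Vasseur \cite{CKV} obtained weak-BV stability for small BV data by comparing a weak solution with a front tracking approximation in which every shock is shifted.

We know of two proofs for large isothermal data. Cheng \cite{Cheng} starts from the $a$-contraction theorems for small shocks \cite{GKV} and for large shocks \cite{Krupa}, which call for different weights. His front tracking scheme therefore labels each shock as big or small, and its weight is controlled through a classification of twenty-one interactions. The limit is identified by combining \cite{CR} with the uniqueness theorem of Bressan \& Guerra \cite{BG}. Chen, Faile, \& Krupa \cite{CFK} avoid this last step and obtain a H\"older estimate, of which \eqref{estimate} is a variant. They also treat small and large shocks separately, and they need a refined dissipation estimate for small shocks and an error analysis of the scheme of \cite{CR} with shifts.

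The proof given here is simpler in three respects.
\begin{enumerate}
\item No $a$-contraction theorem is quoted. If the weights on the two sides of a shock are proportional to the specific volumes, and the shock travels along a generalized characteristic of the weak solution, then the dissipation is an explicit sum of nonnegative terms (Proposition \ref{shock}). This holds for every strength.
\item Interactions are not classified. The weight is given by one formula, and its monotonicity comes from one lemma, valid for any number of incoming waves (Lemma \ref{interaction}).
\item No approximate solution is constructed globally in time. We move the jumps of a step function only for a short time, during which they do not meet, and continue by compactness. There is no need to count collisions or to exclude multiple ones.
\end{enumerate}
Like both earlier proofs, ours relies on \cite{CR}. We use only the statement recorded in Theorem \ref{semigroup}, and we do not use \cite{BG}.

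Several ingredients have a history. The comparison with a weighted, shifted step function is the strategy of \cite{CKV}. Paying for the $L^1$ error of the shifts with their dissipation is the idea of \cite{CFK}; we implement it through Bressan's error formula for Lipschitz semigroups \cite{Bressan}. Weights which count approaching waves are familiar from the $L^1$ theory, and the decay of the total wave strength is due to Nishida \cite{Nishida} (see also \cite{PRV}). Generalized characteristics serve as shifts for scalar laws in \cite{KrV}; see \cite{Leger,Krupa19} for related constructions. Finally, Mei \& Yuan \cite{MY} recently studied single viscous shocks of arbitrary strength, for pressures $\tau^{-\gamma}$ with $\gamma>1$, by weighting with the reciprocal of the pressure and minimizing over comparison profiles. For $\gamma=1$ that is the weight we use at a shock. To our knowledge, the inviscid identity \eqref{identity} and the argument of Sections \ref{sec:interactions}--\ref{sec:final} are new.

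Section \ref{sec:prelim} recalls the semigroup and the wave curves. Section \ref{sec:strategy} reduces Theorem \ref{main} to Proposition \ref{mainprop}. Single waves are treated in Section \ref{sec:riemann}, interactions in Section \ref{sec:interactions}, and the weight in Section \ref{sec:weight}. Proposition \ref{mainprop} is proved in Section \ref{sec:final}, and Theorem \ref{maineulerian} in Appendix \ref{sec:appendix}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $w=-\ln\tau$, $\sigma^\pm=\max(\pm\sigma,0)$, and $[\,\cdot\,]$ denotes a right value minus a left value. Fix a state $\bar u\in\states$. A \emph{step function} is a piecewise constant map $\psi:\R\to(0,\infty)\times\R$ which has finitely many jumps and equals $\bar u$ outside a bounded set.

From the $L^1$ theory we take the existence of the Standard Riemann Semigroup in the large (see also \cite[Section 1]{CFK}).

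\begin{theorem}[Colombo \& Risebro \cite{CR}]\label{semigroup}
For each $M'>0$ there are a constant $L$, a domain $\mathcal U\subset\bar u+L^1(\R;\R^2)$ containing all step functions with $\TV(w)+\TV(v)\le M'$, and a semigroup $\SG_t:\mathcal U\to\mathcal U$, $t\ge0$, such that:
\begin{enumerate}
\item $\|\SG_t\psi-\SG_{t'}\psi'\|_{L^1}\le L\big(\|\psi-\psi'\|_{L^1}+|t-t'|\big)$;
\item if $\psi\in\mathcal U$ is a step function and $t$ is small, then $\SG_t\psi$ is obtained by gluing the Lax solutions of the Riemann problems for \eqref{isothermal} at the jumps of $\psi$.
\end{enumerate}
\end{theorem}

\subsection{Shocks, rarefactions \& the total strength}
Let $W(\sigma)=\sigma$ for $\sigma\le0$ and $W(\sigma)=2\sinh(\sigma/2)$ for $\sigma\ge0$. An \emph{$i$-wave of strength $\sigma$ and speed $s$} is a pair of states $(u_l,u_r)$ with
\begin{equation}\label{waves}
[w]=(-1)^{i-1}\sigma,\qquad [v]=-W(\sigma),\qquad s=\frac{(-1)^i}{\sqrt{\tau_l\tau_r}} .
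\end{equation}
For $\sigma>0$ this is a Lax shock with its Rankine--Hugoniot speed. For $\sigma<0$ the states are joined by a centered rarefaction, and $\lambda_i(u_l)<s<\lambda_i(u_r)$. The reflection $(x,v)\mapsto(-x,-v)$ exchanges the two families and preserves strengths.

The Riemann problem is solved by a $1$-wave followed by a $2$-wave, with
\[
\sigma_1-\sigma_2=[w],\qquad W(\sigma_1)+W(\sigma_2)=-[v].
\]
These equations have exactly one solution, since $W$ is an increasing bijection of $\R$. The sum $|\sigma_1|+|\sigma_2|$ equals $|[w]|$ if $\sigma_1\sigma_2\le0$, and is at most $|[v]|$ otherwise.

The \emph{waves of a step function} $\psi$ are the nonzero waves in the Riemann problems at its jumps. Their total strength $V(\psi)=\sum|\sigma|$ thus satisfies
\begin{equation}\label{VTV}
V(\psi)\le\TV(w)+\TV(v).
\end{equation}
Conversely, suppose $V(\psi)\le M$. Along the waves of $\psi$, the variation of $w$ is at most $M$ and that of $v$ is at most $W(M)$. Hence all their states lie in a compact rectangle $\mathcal D\subset(0,\infty)\times\R$ which depends only on $M$ and $\states$, and which we take to contain $\states$. Once $M$ is given, $\SG$ denotes the semigroup of Theorem \ref{semigroup} for $M'=M+W(M)$.

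\section{Relative entropy and the main proposition}\label{sec:strategy}

For states $u=(\tau,v)$ and $b=(\tau_b,v_b)$, the relative entropy and its flux are
\begin{align*}
\eta(u|b)&=\eta(u)-\eta(b)-\nabla\eta(b)\cdot(u-b)=\frac{(v-v_b)^2}2+\frac\tau{\tau_b}-1-\ln\frac\tau{\tau_b},\\
q(u;b)&=q(u)-q(b)-\nabla\eta(b)\cdot(f(u)-f(b))=(v-v_b)\Big(\frac1\tau-\frac1{\tau_b}\Big).
\end{align*}
For constant $b$, each $u\in\weak$ satisfies
\begin{equation}\label{relative}
\partial_t\eta(u|b)+\partial_xq(u;b)\le0,
\end{equation}
with initial term $\eta(u^0|b)$. On $\mathcal D\times\mathcal D$ the function $\eta(u|b)$ is comparable to $|u-b|^2$. We can therefore fix $\ell$ with
\begin{equation}\label{ell}
\ell>\max_{\mathcal D}\frac1\tau,\qquad |q(u;b)|\le\ell\,\eta(u|b)\quad\text{for }u,b\in\mathcal D .
\end{equation}
Call $T>0$ a \emph{Lebesgue time} of $u$ if it is a Lebesgue point of $t\mapsto u(t)\in L^1(-n,n)$ for every $n$. Almost every time is a Lebesgue time.

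\begin{proposition}\label{mainprop}
For each $M>0$ there is $C=C(M,\states)$ with the following property. If $\psi^0$ is a step function with $V(\psi^0)\le M$, $u\in\weak$, $R>0$, and $T$ is a Lebesgue time of $u$, then
\[
\|u(T)-\SG_T\psi^0\|_{L^1(-R,R)}\le C\sqrt{R+T}\;\|u^0-\psi^0\|_{L^2(-R-\ell T,R+\ell T)} .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{VTV}, we can choose $M$ so that $V\le M$ for all $\states$-valued step functions of total variation at most $\TV(u^0)+2\operatorname{diam}\states$. Let $t$ be a Lebesgue time of both $u$ and $\tilde u$, and let $J=(-R-\ell t,R+\ell t)$. Averaging $u^0$ over the cells of a partition of $J$, and extending by $\bar u$, gives such a step function $\psi^0$. Proposition \ref{mainprop}, applied to $\tilde u$ and to $u$, yields
\[
\|\tilde u(t)-u(t)\|_{L^1(-R,R)}\le C\sqrt{R+t}\,\big(\|\tilde u^0-\psi^0\|_{L^2(J)}+\|u^0-\psi^0\|_{L^2(J)}\big).
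\]
Refining the partition gives \eqref{estimate}. The other assertions follow because $|\tilde u-u|^2\le(\operatorname{diam}\states)|\tilde u-u|$.
\end{proof}

From now on $M$ is fixed, and $C$ denotes positive constants which depend only on $M$ and $\states$.

\section{Relative entropy for a single wave}\label{sec:riemann}

The flux of relative entropy through a curve of speed $c$ is
\[
F_c(u|b)=q(u;b)-c\,\eta(u|b).
\]
We first collect the standard consequences of the Strong Trace property (cf.\ \cite{LV}).

\begin{lemma}\label{traces}
Let $u\in\weak$ and let $b$ be a state.
\begin{enumerate}
\item[(a)] If $h_1<h_2$ are Lipschitz on an open time interval, then in the sense of distributions
\[
\frac{\mathrm d}{\mathrm dt}\int_{h_1}^{h_2}\eta(u|b)\dd x\le F_{\dot h_1}\big(u(t,h_1+)|b\big)-F_{\dot h_2}\big(u(t,h_2-)|b\big).
\]
\item[(b)] Along a Lipschitz curve $h$, for almost every $t$, we have $[f(u)]=\dot h[u]$ and $[q(u)]\le\dot h[\eta(u)]$. In particular, $F_{\dot h}(u_+|b)\le F_{\dot h}(u_-|b)$.
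\item[(c)] For $i=1,2$, from each point $(t_0,x_0)$ there issues a Lipschitz curve $h$ such that, for almost every $t>t_0$, the pair $(u_-,u_+)$ is an $i$-wave of nonnegative strength and of speed $\dot h$. We call $h$ an \emph{$i$-characteristic} of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi(t)\ge0$ be a test function. For (a), test \eqref{relative} with $\varphi\min\{1,n(x-h_1)^+,n(h_2-x)^+\}$. For (b), test \eqref{isothermal} and \eqref{entropy} with $\varphi\,(1-n|x-h|)^+$. In both cases let $n\to\infty$ and use Definition \ref{strongtrace}.

For (c), solve
\[
\dot h_n(t)=n\int_0^{1/n}\lambda_i\big(u(t,h_n(t)+y)\big)\dd y,\qquad h_n(t_0)=x_0 .
\]
The right side is bounded, measurable in $t$ and Lipschitz in $h_n$. Along a subsequence, $h_n\to h$ locally uniformly and $\dot h_n\to\dot h$ weakly-$*$, so $(-1)^i\dot h\ge1/\tau^*$. On a bounded time interval, $\dot h_n(t)$ is an average of values of $\lambda_i(u)$ taken within distance $\|h_n-h\|_\infty+1/n$ of $h(t)$. By Definition \ref{strongtrace}, $\dot h_n\to\lambda_i(u_\pm)$ locally in $L^1$ on the set of times where $u_-=u_+$. On that set the claim holds with strength zero.

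Where $u_-\ne u_+$, part (b) gives $[v]=-\dot h[\tau]$ and $[1/\tau]=\dot h[v]$, whence $\dot h=(-1)^i/\sqrt{\tau_-\tau_+}$. With $\theta=(-1)^{i-1}[w]$, these relations give
\[
[v]=-2\sinh(\theta/2),\qquad [q]-\dot h[\eta]=|\dot h|(\theta-\sinh\theta).
\]
The last quantity is nonpositive by (b), so $\theta\ge0$.
\end{proof}

The next proposition says that any $i$-characteristic is an admissible shift for any $i$-shock.

\begin{proposition}\label{shock}
Let $(u_l,u_r)$ be an $i$-shock of strength $\sigma$ and speed $s$. Let $(u_-,u_+)$ be an $i$-wave of strength $\theta\ge0$ and speed $c$. Then
\[
\tau_lF_c(u_-|u_l)-\tau_rF_c(u_+|u_r)\ge\sigma\big(\sqrt{c/s}-1\big)^2 .
\]
\end{proposition}

\begin{proof}
By reflection we may take $i=1$. Both sides are unchanged if a constant is added to all velocities $v$. They are also unchanged if all volumes are multiplied, and both speeds divided, by one positive number. Put $k=e^{\sigma/2}>1$, $j=e^{\theta/2}\ge1$ and $m=c/s>0$. We may then assume that $s=-1$, $c=-m$, and, for some $z\in\R$,
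\[
u_l=\Big(k,-\frac1k\Big),\quad u_r=\Big(\frac1k,-k\Big),\quad u_-=\Big(\frac jm,\,z-\frac1j\Big),\quad u_+=\Big(\frac1{jm},\,z-j\Big).
\]
With $y=z-\frac1j+\frac1k$, the definition of $F_c$ gives
\begin{align*}
\tau_lF_c(u_-|u_l)&=ky\Big(\frac mj-\frac1k\Big)+km\Big(\frac{y^2}2+\frac j{km}-1-\ln\frac j{km}\Big)\\
&=\Big((m-1)z+j+\frac1j-k-\frac1k\Big)+k\Big(\frac{mz^2}2+m\ln m-m+1\Big)\\
&\qquad+m\Big(\frac1{2k}-\frac k{2j^2}-k\ln\frac jk\Big).
\end{align*}
Replacing $(j,k)$ by $(1/j,1/k)$ turns this into $\tau_rF_c(u_+|u_r)$ and leaves the first of the three brackets unchanged. Therefore
\begin{equation}\label{identity}
\tau_lF_c(u_-|u_l)-\tau_rF_c(u_+|u_r)=\Big(k-\frac1k\Big)\Big(\frac{mz^2}2+m\ln m-m+1\Big)+m\,\Gamma(j),
\end{equation}
where
\[
\Gamma(j)=\frac{1+j^2}{2k}-\frac k2\Big(1+\frac1{j^2}\Big)-\Big(k+\frac1k\Big)\ln\frac jk .
\]
Since
\[
\Gamma(k)=0,\qquad\Gamma'(j)=\frac{(j^2-1)(j^2-k^2)}{kj^3},
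\]
we have $\Gamma\ge0$ on $[1,\infty)$. Finally $k-1/k\ge\sigma$, and $\ln\sqrt m\ge1-1/\sqrt m$ gives $m\ln m-m+1\ge(\sqrt m-1)^2$.
\end{proof}

As in \cite{CKV}, a rarefaction needs neither a shift nor a weight, and replacing it by a jump causes a quadratic error.

\begin{proposition}\label{rarefaction}
Let $u,u_l,u_r\in\mathcal D$, where $(u_l,u_r)$ is a rarefaction of strength $\sigma$ and speed $s$. Then $F_s(u|u_r)-F_s(u|u_l)\le C\sigma^2$.
\end{proposition}

\begin{proof}
Again take $i=1$. The path $b(y)=(e^y\tau_l,v_l+y)$, $0\le y\le|\sigma|$, joins $u_l$ to $u_r$. Along it $|s+1/\tau_b|\le C|\sigma|$, so
\[
\frac{\mathrm d}{\mathrm dy}F_s(u|b)=-\frac{(\tau-\tau_b)^2}{\tau\tau_b^2}+\Big(s+\frac1{\tau_b}\Big)\Big(v-v_b+\frac\tau{\tau_b}-1\Big)\le C|\sigma| .\qedhere
\]
\end{proof}

\section{Wave interactions}\label{sec:interactions}

Let $K=\cosh(M/2)$, and let $\delta>0$ be a parameter. For a finite collection of nonzero waves, let $P_i=\sum\sigma^+$ and $Q_i=\sum\sigma^-$, the sums being over the $i$-waves. Then $V=P_1+P_2+Q_1+Q_2$. Define
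\[
G_i=P_i+KV,\qquad N=\sum_{\text{all waves}}\max(\delta,\sigma^-),\qquad H=N+2(G_1+G_2).
\]
The weight will be built from $G_1$ and $G_2$. The role of $H$ is to bound the number of waves, which is at most $H/\delta$. None of these quantities changes when a rarefaction is cut into pieces of size at least $\delta$.

\begin{lemma}\label{interaction}
Let $(b_0,b_1),\dots,(b_{n-1},b_n)$ be a chain of nonzero waves, of either family and in any order, with $V\le M$. Replacing the chain by the nonzero waves of the Riemann problem $(b_0,b_n)$ increases none of $V$, $G_1$, $G_2$, $H$.
\end{lemma}

\begin{proof}
Primes mark the new values, and $\Delta$ means new minus old. The total jump of $w$ is unchanged, so
\[
e:=\Delta P_1-\Delta Q_1=\Delta P_2-\Delta Q_2 .
\]
The new $i$-wave has strength $P_i-Q_i+e$, with positive part $P_i'$ and negative part $Q_i'$. Hence
\begin{equation}\label{jumpw}
\Delta P_i\le e^+,\qquad\Delta Q_i\le e^-,\qquad\Delta V=2(\Delta P_1+\Delta Q_2)=2(\Delta P_2+\Delta Q_1).
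\end{equation}
Write $W(\sigma)=\sigma+g(\sigma^+)$, where $g(\sigma)=2\sinh(\sigma/2)-\sigma$. On $[0,\infty)$ the function $g$ is increasing and convex with $g(0)=0$, hence superadditive, and $g'\le K$ on $[0,M]$. The total jump of $v$ is unchanged, so
\begin{equation}\label{jumpv}
0\le 2e+g(P_1')+g(P_2')=\sum_{\text{chain}}g(\sigma^+)\le g(P_1)+g(P_2).
\end{equation}

We claim that
\begin{equation}\label{decay}
\Delta V\le0,\qquad\Delta G_1\le0,\qquad\Delta G_2\le0,\qquad\Delta G_1+\Delta G_2\le-e^- .
\end{equation}
For $e=0$ this is clear from \eqref{jumpw}. If $e>0$, the upper bound in \eqref{jumpv} gives $e\le g(P_i)-g(P_i')$ for some $i$, and so $K\Delta P_i\le-e$. Then \eqref{jumpw} gives $K\Delta V\le-2e$ and $\Delta P_1,\Delta P_2\le e$, which implies \eqref{decay}. If $e<0$, the lower bound in \eqref{jumpv} gives $P_i'>0$ for some $i$. Then $Q_i'=0$, so $\Delta Q_i\le0$ and $\Delta P_i\le e$. By \eqref{jumpw} we also have $\Delta P_{3-i}\le0$, hence $\Delta V\le0$, and \eqref{decay} follows again.

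To get $\Delta H\le0$, it remains to show that $\Delta N\le2e^-$. By \eqref{jumpw},
\[
N'\le\max(\delta,Q_1)+\max(\delta,Q_2)+2e^- ,
\]
so it suffices that $N\ge\max(\delta,Q_1)+\max(\delta,Q_2)$. This holds if both families occur in the chain. It also holds if only one family occurs and the chain contains a shock and at least one more wave, since that shock supplies the missing $\delta$. Otherwise the chain is a single shock, or consists of rarefactions of one family, which merge into one. In these two cases $\Delta N\le0$.
\end{proof}

\section{The weight $a$}\label{sec:weight}

For a step function $\psi$ with $V(\psi)\le M$, and $x$ not a jump point, define
\begin{equation}\label{weight}
\ln a_\psi(x)=G_1(\text{waves of $\psi$ to the right of }x)+G_2(\text{waves of $\psi$ to the left of }x).
\end{equation}
Then $1\le a_\psi\le e^{(K+1)M}$. At a jump consisting of a single $i$-wave $(u_l,u_r)$ we have $[\ln a_\psi]=(-1)^i\sigma^+$. By \eqref{waves}, this means
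\begin{equation}\label{ratio}
\frac{a_\psi(x+)}{a_\psi(x-)}=\frac{\tau_r}{\tau_l}\ \text{ at a shock},\qquad \frac{a_\psi(x+)}{a_\psi(x-)}=1\ \text{ at a rarefaction},
\end{equation}
as Propositions \ref{shock} and \ref{rarefaction} require.

\begin{lemma}\label{compact}
Let $\psi_n$ be step functions with $V(\psi_n)\le M$ and $H(\psi_n)\le H_0$, whose jumps lie in a fixed compact interval. A subsequence converges in $L^1$ to a step function $\psi$ with the same three properties, and along it $a_\psi\le\lim a_{\psi_n}$ almost everywhere.
\end{lemma}

\begin{proof}
List the waves of $\psi_n$ from left to right, with the $1$-wave first at each jump. There are at most $H_0/\delta$ of them, and their states lie in $\mathcal D$. Along a subsequence their number and families are constant, and their positions, states and strengths converge. This defines $\psi$.

Discard the limit waves of strength zero. This does not increase $H$ and does not affect $V,G_1,G_2$. The remaining limit waves located at a given point $x_0$ form a chain from $\psi(x_0-)$ to $\psi(x_0+)$. The waves of $\psi$ arise by replacing each such chain with the solution of its Riemann problem. All assertions now follow from Lemma \ref{interaction} and \eqref{weight}.
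\end{proof}

\section{Proof of Proposition \ref{mainprop}}\label{sec:final}

Fix $\psi^0,u,R,T$ as in the proposition. Let $\eps>0$, to be chosen at the end, and take $\delta=\eps^2/(1+\eps)$. Choose $X$ so that the jumps of $\psi^0$ lie in $[-X,X]$. Let $\mathcal A_t$ be the set of step functions $\psi$ with
\[
V(\psi)\le M,\qquad H(\psi)\le H(\psi^0),\qquad\text{all jumps in }[-X-\ell t,X+\ell t].
\]

For a step function $\psi$ with $V(\psi)\le M$, and for $0\le t<T+R/\ell$, put
\[
I_t=\{x:|x|<R+\ell(T-t)\},\qquad\mathcal E(t,\psi)=\int_{I_t}a_\psi(x)\,\eta\big(u(t,x)|\psi(x)\big)\dd x .
\]
Apply Lemma \ref{traces}(a) to the intersection of $I_t$ with each interval on which $\psi$ is constant. It shows that $\mathcal E(\cdot,\psi)$ is almost everywhere the sum of a linear function and a nonincreasing one. Let $E(\cdot,\psi)$ be its right-continuous representative. Then $E(t,\psi)=\mathcal E(t,\psi)$ at every Lebesgue time, and
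\begin{gather}
E(t,\psi)\le E(t-,\psi)\quad(t>0),\qquad E(0,\psi)\le C\|u^0-\psi\|^2_{L^2(I_0)},\label{Etime}\\
E(t,\psi)\le E(t,\tilde\psi)+C\int_{I_0}\Big(|\psi-\tilde\psi|+(a_\psi-a_{\tilde\psi})^+\Big)\dd x .\label{Epsi}
\end{gather}
For the bound at $t=0$, test \eqref{relative} with $(1-t/r)^+\chi(x)$ and let $r\downarrow0$. Then let $\chi$ decrease to the indicator of (the closure of) each interval of $I_0$ on which $\psi$ is constant. Inequality \eqref{Epsi} is evident for $\mathcal E$, and passes to $E$ by right continuity.

The functional that we propagate is
\[
\Phi(t,\psi)=E(t,\psi)+\eps\,\|\SG_{T-t}\psi-\SG_T\psi^0\|_{L^1(\R)},\qquad 0\le t\le T .
\]

\begin{lemma}\label{local}
There is $C_0=C_0(M,\states)$ such that, if $0\le t_0<T$ and $\psi\in\mathcal A_{t_0}$, then for all $t>t_0$ close enough to $t_0$ there is $\psi_t\in\mathcal A_t$ with
\[
\Phi(t,\psi_t)\le\Phi(t_0,\psi)+C_0\eps^2(t-t_0).
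\]
\end{lemma}

\begin{proof}
Cut each rarefaction of $\psi$ with $|\sigma|\ge2\delta$ into equal pieces of size in $[\delta,2\delta)$. From time $t_0$ on, move each wave along a curve $h$, as follows. An $i$-shock which starts in $I_{t_0}$ follows an $i$-characteristic of $u$. Every other wave moves at its own speed $s$, given by \eqref{waves}.

The $1$-waves move left, the $2$-waves move right, and successive pieces of a rarefaction have increasing speeds. So for a short time after $t_0$ the curves are distinct and correctly ordered. They define step functions $\psi_t$, with $\psi_{t_0}=\psi$, each of whose jumps is a single wave when $t>t_0$. The values of $V$ and $H$ are unchanged and all speeds are less than $\ell$ in modulus, so $\psi_t\in\mathcal A_t$. Waves which start outside $I_{t_0}$ stay outside $I_t$, and the others stay inside for a short time. Both $\psi_t$ and $a_{\psi_t}$ are constant in each space-time region between adjacent curves, and both are continuous in $t\ge t_0$ with values in $L^1(I_0)$. Set
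\[
D(t)=\sum_{\text{shocks}}\sigma\,|\dot h(t)-s|^2 .
\]
Only the shocks in $I_t$ contribute to this sum.

\emph{The entropy term.} Apply Lemma \ref{traces}(a) in each region, multiply by the weight, and add. The two ends of $I_t$ contribute nonpositive terms by \eqref{ell}. Thus
\[
\frac{\mathrm d}{\mathrm dt}\mathcal E(t,\psi_t)\le\sum_{\text{waves in }I_t}\Big(a_{\psi_t}(h+)F_{\dot h}(u_+|u_r)-a_{\psi_t}(h-)F_{\dot h}(u_-|u_l)\Big).
\]
By \eqref{ratio}, Lemma \ref{traces}(c) and Proposition \ref{shock}, a shock contributes at most $-\sigma|\dot h-s|^2/C$. By \eqref{ratio}, Lemma \ref{traces}(b) and Proposition \ref{rarefaction}, a rarefaction contributes at most $C\sigma^2\le2C\delta|\sigma|$. The function $t\mapsto E(t,\psi_t)$ agrees with $\mathcal E(t,\psi_t)$ almost everywhere, and is right-continuous by \eqref{Epsi}. Hence
\begin{equation}\label{L2step}
E(t,\psi_t)\le E(t_0,\psi)+\int_{t_0}^t\big(C\delta-D/C\big)\dd t' .
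\end{equation}

\emph{The semigroup term.} For $t-t_0$ small, $\SG_{t-t_0}\psi$ consists of the exact Riemann solutions at the jumps of $\psi$. Compare it with $\psi_t$. A shock is a jump of size at most $C\sigma$, displaced by at most $\int_{t_0}^t|\dot h-s|\dd t'$. A rarefaction piece lies within its own part of the exact fan. That part has width at most $C|\sigma|(t-t_0)$, and on it the two functions differ by at most $C\delta$. Since $\sum_{\text{shocks}}\sigma|\dot h-s|\le\sqrt{MD}$, Theorem \ref{semigroup} gives
\begin{equation}\label{L1step}
\|\SG_{T-t}\psi_t-\SG_{T-t_0}\psi\|_{L^1}\le L\|\psi_t-\SG_{t-t_0}\psi\|_{L^1}\le C\int_{t_0}^t\big(\sqrt D+\delta\big)\dd t' .
\end{equation}
Add $\eps$ times \eqref{L1step} to \eqref{L2step}. The lemma follows, because $(1+\eps)\delta=\eps^2$ and $C\eps\sqrt D-D/C\le C^3\eps^2/4$.
\end{proof}

We can now prove Proposition \ref{mainprop}. Call $t\in[0,T]$ \emph{good} if some $\psi\in\mathcal A_t$ satisfies
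\begin{equation}\label{good}
\Phi(t,\psi)\le E(0,\psi^0)+C_0\eps^2t .
\end{equation}
The time $0$ is good, with $\psi=\psi^0$. Let $t^*$ be the supremum of the good times. Take a nondecreasing sequence of good times $t_n\to t^*$, with corresponding $\psi_n\in\mathcal A_{t_n}\subset\mathcal A_{t^*}$. After passing to a subsequence, Lemma \ref{compact} provides a limit $\psi\in\mathcal A_{t^*}$. By \eqref{Etime}, \eqref{Epsi} and dominated convergence,
\[
E(t^*,\psi)\le\liminf_nE(t_n,\psi)\le\liminf_nE(t_n,\psi_n).
\]
The second term of $\Phi$ is continuous by Theorem \ref{semigroup}. So $t^*$ is good, and Lemma \ref{local} forces $t^*=T$.

Take any $d>\|u^0-\psi^0\|_{L^2(I_0)}$ and choose $\eps=d/\sqrt T$. Since $T$ is a Lebesgue time and $a_\psi\ge1$, \eqref{good} and \eqref{Etime} give a step function $\psi$ with
\[
\|u(T)-\psi\|_{L^2(-R,R)}^2+\frac d{\sqrt T}\,\|\psi-\SG_T\psi^0\|_{L^1(\R)}\le Cd^2 .
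\]
By the Cauchy--Schwarz and triangle inequalities,
\[
\|u(T)-\SG_T\psi^0\|_{L^1(-R,R)}\le C\big(\sqrt R+\sqrt T\big)d .
\]
Letting $d$ decrease to $\|u^0-\psi^0\|_{L^2(I_0)}$ finishes the proof. \qed

\begin{remark}
The control of the rough solution does not depend on Theorem \ref{semigroup}. If the second term of $\Phi$ is omitted, the same argument gives, for every $\delta>0$, a step function $\psi$ with $V(\psi)\le M$ and
\[
\|u(T)-\psi\|^2_{L^2(-R,R)}\le C\big(\|u^0-\psi^0\|^2_{L^2(I_0)}+\delta T\big).
\]
This is the central estimate of \cite[Proposition 3.1]{Cheng}, here obtained without any quoted result. The semigroup serves only to identify the BV function to which $u(T)$ is close.
\end{remark}

\appendix

\section{Proof of Theorem \ref{maineulerian}}\label{sec:appendix}

Given $U\in\weak^E$, define $\phi$ by $\partial_y\phi=\rho$, $\partial_t\phi=-\rho v$ and $\phi(0,0)=0$. Let $Y(t,\cdot)$ be the inverse of $\phi(t,\cdot)$. The map $(t,y)\mapsto(t,\phi(t,y))$ is bi-Lipschitz, with constants depending only on $\states$. By Wagner's equivalence theorem \cite{Wagner}, the function $u(t,x)=(1/\rho,v)(t,Y(t,x))$ solves \eqref{isothermal} and \eqref{entropy}, and $(\partial_xY,\partial_tY)=u$. The change of variables preserves Lipschitz graphs and distorts distances at fixed time by bounded factors. It therefore preserves the Strong Trace property, and $u\in\weak$. Define $\phi_n,Y_n,u_n$ from $U_n$ in the same way.

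If $\zeta\in BV(\R)$ and $\alpha,\beta$ are increasing bi-Lipschitz bijections of $\R$ which map $[-R,R]$ into an interval $J$, then
\begin{equation}\label{composition}
\int_{-R}^R|\zeta\circ\alpha-\zeta\circ\beta|\dd x\le\TV(\zeta)\,\sup_J|\alpha^{-1}-\beta^{-1}| .
\end{equation}
Indeed, bound the integrand by the variation of $\zeta$ between $\alpha(x)$ and $\beta(x)$, and use Fubini's theorem.

The convergence of the initial data gives $\phi_n(0,\cdot)\to\phi(0,\cdot)$ locally uniformly. Use the triangle inequality and \eqref{composition} with $\zeta=(1/\rho^0,v^0)$, $\alpha=Y_n(0,\cdot)$ and $\beta=Y(0,\cdot)$. This gives $u_n^0\to u^0$ in $L^1_{\mathrm{loc}}$, hence in $L^2_{\mathrm{loc}}$. By \eqref{estimate}, $u_n\to u$ in $L^\infty([0,T];L^1([-R,R]))$ for all $T,R$.

The functions $Y_n$ are uniformly Lipschitz and vanish at the origin, and we have just shown that their gradients converge to that of $Y$ in $L^1_{\mathrm{loc}}$. So $Y_n\to Y$ locally uniformly. Now use \eqref{composition} with $\zeta=u(t)$, $\alpha=\phi_n(t,\cdot)$ and $\beta=\phi(t,\cdot)$. Since $\TV(u(t))$ is essentially bounded, we obtain $(1/\rho_n,v_n)\to(1/\rho,v)$ in $L^\infty([0,T];L^1([-R,R]))$. These functions take values in $\states$, so $U_n\to U$ in $L^\infty([0,T];L^2([-R,R]))$. \qed

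\end{document}
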